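# A SHORT PROOF OF ASYMPTOTIC NORMALITY FOR AN ESTIMATOR OF THE COVARIANCE MATRIX OF RANDOM EFFECTS

Claude

*Autonomous unpublished manuscript*

Sun, Zhang and Tong proposed a closed-form estimator of the random effect covariance matrix in a varying-coefficient model, and stated that it is asymptotically normal after a bias of order $h^4$ is removed. We give a short proof that covers their whole bandwidth range, needs no higher moments, and allows kernels that are neither smooth nor symmetric. One lemma on sums of squares replaces the residuals by the true errors. What remains is a sum over independent clusters. The limiting covariance printed in the original theorem is incorrect, as an example shows, and the proof yields the correct one.

## 1. Introduction.

1.1. *Theoretical background.* Consider clustered observations

$$y_{ij}=X_{ij}^{\rm T}\mathbf a(U_{ij})+Z_{ij}^{\rm T}\mathbf e_i+\varepsilon_{ij},\qquad j=1,\dots,n_i,\quad i=1,\dots,m, \tag{1.1}$$

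with $X_{ij}\in\mathbb R^p$, $Z_{ij}\in\mathbb R^q$ and fixed cluster sizes $n_i<N$. The triples $(U_{ij},X_{ij},Z_{ij})$, the random effects $\mathbf e_i$ and the errors $\varepsilon_{ij}$ form three independent i.i.d. families. The last two are centered, with $\operatorname{cov}(\mathbf e_i)=\Sigma$ and $\operatorname{var}(\varepsilon_{ij})=\sigma^2$.

Sun, Zhang and Tong [7] estimate $\Sigma$ from local linear residuals, by a moment formula of the type introduced by Swamy [8]. Their main result is the asymptotic normality of this estimator. They first treat $\sigma^2$ through a decomposition into seven terms. This uses bias and variance expansions following Fan and Zhang [3], a central limit theorem for quadratic forms [2], and the uniform convergence theorem of Mack and Silverman [6]. The further calculation for $\Sigma$ is not written out.

The closest later work known to us is Zhang, Fan and Sun [10], who study the same estimators in a related model when $nh^8\to0$. Their covariance formulas already contain corrections of the kind made below, so we claim no priority for those. Wu, Stute and Zhu [9] compare moment estimators based on residuals with those based on the true errors, in a linear mixed model with growing clusters.

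1.2. *The simplification.* Both estimators are built from sums $\sum_i|T_i\hat{\mathbf r}_i|^2$, where $\hat{\mathbf r}_i$ is the residual vector of cluster $i$ and $T_i$ maps the random effect design to a bounded matrix. We therefore prove one expansion for all such sums. The stochastic error of the smoother is controlled by an entrywise bound on its weights, so its variance is never expanded. Keeping each cluster intact then removes the need for a limit theorem for quadratic forms. Beyond elementary moment inequalities, only Bernstein's inequality and Lindeberg's theorem are used.

Some ingredients are familiar. Treating a residual variance as a quadratic form in the smoother weights goes back at least to Hall and Marron [4]. Truncation followed by an exponential inequality is a standard device for kernel sums; see Hansen [5]. The local linear bias calculation is the usual one [3].

Section 2 recalls the estimators and Section 3 states the theorems. Section 4 shows why the printed covariance has to be changed. The conditions and all proofs are in the Appendix.

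## 2. Estimation procedure.

Let $n=\sum_in_i$. For a kernel $K$ and bandwidth $h$, let $\hat{\mathbf a}(u)$ be the $\mathbf a$-component of the minimizer over $(\mathbf a,\mathbf b)$ of

$$\sum_{i,j}\big[y_{ij}-X_{ij}^{\rm T}\{\mathbf a+\mathbf b(U_{ij}-u)\}\big]^2K\{(U_{ij}-u)/h\}.$$

Write $\mathbf Z_i$ for the matrix with rows $Z_{ij}^{\rm T}$, put $\mathbf r_i=\mathbf Z_i\mathbf e_i+\boldsymbol\varepsilon_i$, and let $\hat{\mathbf r}_i$ have entries $y_{ij}-X_{ij}^{\rm T}\hat{\mathbf a}(U_{ij})$. Define

$$G_i=(\mathbf Z_i^{\rm T}\mathbf Z_i)^{-1},\qquad L_i=G_i\mathbf Z_i^{\rm T},\qquad Q_i=I-\mathbf Z_iL_i .$$

Then $Q_i$ is an orthogonal projection of rank $n_i-q$, and

$$L_i\mathbf Z_i=I,\qquad Q_i\mathbf Z_i=0,\qquad L_iL_i^{\rm T}=G_i,\qquad L_iQ_i=0. \tag{2.1}$$

With $|\cdot|$ denoting the Euclidean or Frobenius norm and $B_1=m^{-1}\sum_iG_i$, the estimators of [7] are

$$\hat\sigma^2=\frac1{n-qm}\sum_i|Q_i\hat{\mathbf r}_i|^2,\qquad \hat\Sigma=\frac1m\sum_i(L_i\hat{\mathbf r}_i)(L_i\hat{\mathbf r}_i)^{\rm T}-\hat\sigma^2B_1 .$$

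They may be defined arbitrarily if some local fit is not unique. We show that this event has probability tending to zero.

## 3. Asymptotic properties.

Write $\bar A=\operatorname{vec}(A)$, and let $R_q$ be the matrix with $\bar A=R_q\operatorname{vech}(A)$ for all symmetric $q\times q$ matrices $A$. Let $\mu_\nu=\int t^\nu K(t)\,dt$, and let $\boldsymbol\eta_i$ have entries $\eta_{ij}=X_{ij}^{\rm T}\mathbf a''(U_{ij})$. The bias is expressed through

$$\theta=\frac{\mu_2^2-\mu_1\mu_3}{2(\mu_0\mu_2-\mu_1^2)},\qquad b=\frac1{n-qm}\sum_i|Q_i\boldsymbol\eta_i|^2,\qquad B_2=\frac1m\sum_i(L_i\boldsymbol\eta_i)(L_i\boldsymbol\eta_i)^{\rm T}.$$

For the covariance, put $\kappa=\operatorname{var}(\varepsilon_{11}^2)-2\sigma^4$ and $w_{ij}=G_iZ_{ij}$, and let $Q_{i,jj}$ be the $j$th diagonal entry of $Q_i$. With limits taken as $m\to\infty$, set

$$c_1=\lim\frac n{n-qm},\qquad c_2=\lim\frac nm,\qquad \lambda=\frac{c_1}{c_2},\qquad \gamma=\lim\frac1{n-qm}\sum_{i,j}EQ_{i,jj}^2,$$

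$$\Gamma=\lim\frac1m\sum_iEG_i,\qquad \Delta_2^*=\lim\frac1m\sum_iE(G_i\otimes G_i),$$

$$\Delta_3=\lim\frac1m\sum_{i,j}E(w_{ij}w_{ij}^{\rm T}\otimes w_{ij}w_{ij}^{\rm T}),\qquad \Delta_4=\lim\frac1m\sum_{i,j}E(Q_{i,jj}w_{ij}w_{ij}^{\rm T}).$$

The quantities $c_1,c_2,\gamma,\Gamma,\Delta_3$ equal those of [7]. The matrix $\Delta_2^*$ is a rearrangement of the entries of their $\Delta_2=\lim m^{-1}\sum_iE(\bar G_i\bar G_i^{\rm T})$.

THEOREM 1. *Under conditions* (1)–(7) *of the Appendix,*

$$n^{1/2}\operatorname{vech}\{\hat\Sigma-\Sigma-\theta^2h^4(B_2-bB_1)\}\xrightarrow{D}N\big(\mathbf 0,\;c_2(R_q^{\rm T}R_q)^{-1}R_q^{\rm T}\Delta R_q(R_q^{\rm T}R_q)^{-1}\big),$$

*where*

$$\begin{aligned}\Delta={}&\operatorname{cov}\{\operatorname{vec}(\mathbf e_1\mathbf e_1^{\rm T})\}+4\sigma^2\,\Sigma\otimes\Gamma+2\sigma^4(\Delta_2^*+\lambda\bar\Gamma\bar\Gamma^{\rm T})\\&+\kappa\{\Delta_3+\lambda\gamma\bar\Gamma\bar\Gamma^{\rm T}-\lambda(\bar\Delta_4\bar\Gamma^{\rm T}+\bar\Gamma\bar\Delta_4^{\rm T})\}.\end{aligned} \tag{3.1}$$

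The estimator, centering and normalization are exactly those of Theorem 1 of [7].

The one new limit, $\Delta_4$, is irrelevant when $\kappa=0$. When $\kappa\ne0$, its existence is necessary for convergence in law. Indeed, the averages defining it are bounded, and the proof applies along any subsequence on which they converge. Since $\Gamma\neq0$, different limit points give different normal laws.

THEOREM 2. *Under the same conditions,*

$$n^{1/2}(\hat\sigma^2-\sigma^2-\theta^2h^4b)\xrightarrow{D}N\big(0,\;c_1(2\sigma^4+\kappa\gamma)\big).$$

This variance equals $2\sigma^4(1-\gamma)c_1+\operatorname{var}(\varepsilon_{11}^2)\gamma c_1$. It agrees with Theorem 3 of [10] after a change of notation, whereas [7] has $1+\gamma$ in place of $1-\gamma$.

## 4. An example.

The first two terms of (3.1) give the same contribution to the limiting covariance as the corresponding terms in [7]. In place of the others, [7] has

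$$2\sigma^4\{\Delta_2-\Delta_3+\lambda(1+\gamma)\Gamma\}+\operatorname{var}(\varepsilon_{11}^2)\{\Delta_3+\lambda\gamma\Gamma\}. \tag{4.1}$$

For $q>1$ this adds matrices of different sizes. For $q=1$ it is defined but wrong.

To see this, take $p=q=1$, $X=Z=1$, $n_i=2$ and $\sigma>0$. Let $U$ be uniform on $[0,1]$, $a(u)=u^2$, $K$ the Epanechnikov kernel and $h=n^{-1/4}$. Then $\hat\Sigma=m^{-1}\sum_i\hat r_{i1}\hat r_{i2}$, and

$$\lambda=1,\qquad\Gamma=\gamma=\tfrac12,\qquad\Delta_2=\Delta_2^*=\Delta_4=\tfrac14,\qquad\Delta_3=\tfrac18 .$$

Formula (3.1) gives $\Delta=\operatorname{var}(e_1^2)+2\sigma^2\Sigma+\sigma^4$, which is visibly the variance of

$$r_{11}r_{12}=e_1^2+e_1(\varepsilon_{11}+\varepsilon_{12})+\varepsilon_{11}\varepsilon_{12}.$$

Formula (4.1) would replace the term $\sigma^4$ by the strictly larger $\frac74\sigma^4+\frac38\operatorname{var}(\varepsilon_{11}^2)$.

## APPENDIX

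Let $(U,X,Z)$ be a generic covariate triple and $\Omega(u)=E(XX^{\rm T}\mid U=u)$. We use the following conditions.

1. $E\varepsilon_{11}^4$, $E|\mathbf e_1|^4$ and $E|Z|^4$ are finite, and $E|X|^{2s}<\infty$ for some $s>2$.
2. $\mathbf a''$ is continuous on $[0,1]$.
3. $U$ takes values in $[0,1]$ and has a continuous positive density $f$ there.
4. On $[0,1]$, $\Omega$ is continuous and positive definite, and $E(|X|^2Z^{\rm T}\Sigma Z\mid U=u)$ is bounded.
5. $K$ is a bounded density, vanishing outside some interval $[-\tau,\tau]$, with mass on both sides of zero.
6. $h\to0$, $nh^2\to\infty$ and $nh^8$ is bounded.
7. Each $G_i$ exists almost surely, $E|G_i|^2<\infty$, and the limits in Section 3 exist and are finite ($\Delta_4$ only if $\kappa\neq0$).

These are the conditions of [7] with the implicit requirements written out. There, (2)–(4) are stated near an unspecified point $u$ but applied at every design point. We read them as holding throughout a compact interval carrying $U$, rescaled to $[0,1]$. A purely local reading is not enough. If $U$ is exponential, then with probability tending to one the largest design point is alone in its window, and the estimator is undefined. A one-sided kernel fails in the same way at an endpoint.

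The proof in [7] uses the boundedness of $K$ and the inverse of $\Omega$, and the definition of $\Delta_2$ requires $E|G_i|^2<\infty$. We do not need their assumptions that $f$ is differentiable and $a_j''\ne0$, nor their seventh condition. We also avoid the Lipschitz and conditional moment hypotheses of their Lemma A.2.

Two classical facts will be used.

*Bernstein's inequality* ([1], Chapter 2). A sum of independent centered variables, each bounded by $B$ in absolute value and with total variance at most $V$, exceeds $x$ in absolute value with probability at most $2\exp\{-x^2/(2V+2Bx/3)\}$.

*Lindeberg's theorem, in a special case.* Let $\psi_i$ be independent, centered and square integrable, with only finitely many distinct laws. If $m^{-1}\sum_i\operatorname{var}\psi_i\to v$, then $m^{-1/2}\sum_i\psi_i\xrightarrow{D}N(0,v)$. This suits our setting because there are finitely many cluster sizes.

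In the two lemmas, $k,l\in\{1,\dots,n\}$ index observations, $i,j$ index clusters, and $k\in i$ means that observation $k$ lies in cluster $i$. Let $\mathcal D$ be the collection of all covariates and $E_{\mathcal D}$ the conditional expectation given $\mathcal D$. Constants $C,c>0$ do not depend on $m$. Put $J_n=[0,\tau h)\cup(1-\tau h,1]$.

LEMMA A.1. *There are events $\mathcal E_n$, determined by $\mathcal D$ and with $P(\mathcal E_n)\to1$, on which every $\hat{\mathbf a}(U_k)$ is uniquely defined and*

$$\hat{\mathbf r}=\mathbf r-\boldsymbol\beta-H\mathbf r .$$

*Here $H$ and $\boldsymbol\beta$ depend only on $\mathcal D$ and, for some $\delta_n=o_P(1)$ and all $k,l$,*

$$|H_{kl}|\le C(nh)^{-1}|X_k||X_l|\,1(|U_k-U_l|\le\tau h), \tag{A.1}$$

$$|\beta_k-\theta h^2\eta_k|\le h^2|X_k|\{\delta_n+C\,1(U_k\in J_n)\}. \tag{A.2}$$

PROOF. For $u\in[0,1]$ and $\nu=0,1,2,3$, put $t_l=(U_l-u)/h$ and

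$$M_\nu(u)=\frac1{nh}\sum_lK(t_l)t_l^\nu X_lX_l^{\rm T},\qquad \mu_\nu(u)=\int_{0\le u+ht\le1}t^\nu K(t)\,dt .$$

We first show that

$$\max_k|M_\nu(U_k)-\mu_\nu(U_k)f(U_k)\Omega(U_k)|=o_P(1). \tag{A.3}$$

By uniform continuity of $f\Omega$, we have $EM_\nu(u)=\mu_\nu(u)f(u)\Omega(u)+o(1)$ uniformly in $u$. Let $\rho_n=n^{1/s}/(nh)$, which is $o(n^{1/s-1/2})$ by (6). Replace each $X_l$ by $X_l1(|X_l|^{2s}\le n)$. This changes the sample with probability at most $nP(|X|^{2s}>n)\to0$. It changes $EM_\nu(u)$ by at most

$$Ch^{-1}E\{|X|^21(|X|^{2s}>n)\}\le C\rho_n.$$

The truncated summands are bounded by $C\rho_n$ and their expected norms add up to at most $C$. Hence each entry of the sum has variance at most $C\rho_n$. Conditioning on $U_k=u$ affects only the $k$th summand, which is $O(\rho_n)$. By Bernstein's inequality for the other summands, a deviation of any fixed size has probability $O(e^{-c/\rho_n})=o(1/n)$. A union bound over $k$ proves (A.3).

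The normal equations give

$$\hat{\mathbf a}(u)=(I,0)S(u)^{-1}\frac1{nh}\sum_lK(t_l)\binom{X_l}{t_lX_l}y_l,\qquad S=\begin{pmatrix}M_0&M_1\\M_1&M_2\end{pmatrix}.$$

Once $2\tau h\le1$, the range of integration in $\mu_\nu(u)$ contains $[0,\tau]$ or $[-\tau,0]$. So by (3)–(5) the matrices

$$\begin{pmatrix}\mu_0(u)&\mu_1(u)\\\mu_1(u)&\mu_2(u)\end{pmatrix}\otimes f(u)\Omega(u)$$

are uniformly positive definite. Let $\mathcal E_n$ be the event that all $S(U_k)$ have least eigenvalue at least $c$ and all $|M_\nu(U_k)|\le C$. For suitable $c$ and $C$, (A.3) gives $P(\mathcal E_n)\to1$.

Let $H_{kl}$ be the coefficient of $y_l$ in $X_k^{\rm T}\hat{\mathbf a}(U_k)$, and let $\beta_k=\sum_lH_{kl}X_l^{\rm T}\mathbf a(U_l)-X_k^{\rm T}\mathbf a(U_k)$. The formula for $\hat{\mathbf r}$ and the bound (A.1) are immediate.

Finally, uniformly in $u$ and $|t_l|\le\tau$,

$$\mathbf a(U_l)=\mathbf a(u)+ht_l\mathbf a'(u)+\tfrac12h^2t_l^2\mathbf a''(u)+o(h^2).$$

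The fit reproduces the linear part, and the remainder contributes at most $o(h^2)\operatorname{tr}M_0(u)$. Thus, on $\mathcal E_n$ and uniformly in $k$,

$$\beta_k=\tfrac12h^2X_k^{\rm T}\Big\{(I,0)S(U_k)^{-1}\binom{M_2(U_k)}{M_3(U_k)}\mathbf a''(U_k)+o(1)\Big\}.$$

The matrix multiplying $\mathbf a''(U_k)$ is bounded. For $U_k\notin J_n$ we have $\mu_\nu(U_k)=\mu_\nu$, so by (A.3) this matrix equals $2\theta I+o_P(1)$ uniformly. This proves (A.2). □

LEMMA A.2. *Put $g_i=1+\operatorname{tr}G_i$. Let $T_i$ be matrices determined by $\mathbf Z_i$, with $|T_i|^2\le Cg_i$ and $|T_i\mathbf Z_i|\le C$. Then*

$$\sum_i|T_i\hat{\mathbf r}_i|^2=\sum_i|T_i\mathbf r_i|^2+\theta^2h^4\sum_i|T_i\boldsymbol\eta_i|^2+o_P(n^{1/2}).$$

PROOF. We work on $\mathcal E_n$. Bounds on conditional moments are turned into bounds in probability by the conditional Markov inequality. The $g_i$ have finitely many laws, each square integrable. For $g^*=\max_{i\le m}g_i$ and any $\epsilon>0$, it follows that

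$$P(g^*>\epsilon m^{1/2})\le\epsilon^{-2}\max_iE\{g_i^21(g_i>\epsilon m^{1/2})\}\to0.$$

Together with (6), this gives the three rates we need:

$$g^*=o_P(n^{1/2}),\qquad h^{-1}=o(n^{1/2}),\qquad nh^4=O(n^{1/2}).$$

Let $H^{ij}$ be the block of $H$ for clusters $i$ and $j$, and set $d_{ij}=T_iH^{ij}\mathbf r_j$. Then $T_i\hat{\mathbf r}_i=v_i-\phi_i-\xi_i-\zeta_i$, where

$$v_i=T_i\mathbf r_i,\qquad\phi_i=T_i\boldsymbol\beta_i,\qquad\xi_i=\sum_{j\ne i}d_{ij},\qquad\zeta_i=d_{ii}.$$

Put $\phi_i^0=\theta h^2T_i\boldsymbol\eta_i$, and drop the subscript to denote vectors stacked over $i$. By expanding the square and applying the Cauchy–Schwarz inequality, it suffices to show that $|\phi^0|^2=O_P(n^{1/2})$ and that

$$|\phi-\phi^0|^2,\quad|\xi|^2,\quad|\zeta|^2,\quad v^{\rm T}\phi,\quad v^{\rm T}\xi,\quad v^{\rm T}\zeta\qquad\text{are all }o_P(n^{1/2}).$$

Given $\mathcal D$, the $\mathbf r_i$ are independent and centered. Also, with $\omega_i=|\mathbf e_i|+|\boldsymbol\varepsilon_i|$, we have $|v_i|\le Cg_i^{1/2}\omega_i$, and hence $E_{\mathcal D}|v_i|^2\le Cg^*$.

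*The bias.* For $k\in i$, the Cauchy–Schwarz inequality gives

$$E(g_i|X_k|^2)\le C,\qquad E\{g_i|X_k|^21(U_k\in J_n)\}\le C\big[E\{|X|^41(U\in J_n)\}\big]^{1/2}\to0.$$

So $|\phi^0|^2=O_P(nh^4)$ and, by (A.2), $|\phi-\phi^0|^2=o_P(nh^4)$. Consequently $E_{\mathcal D}(v^{\rm T}\phi)^2\le Cg^*|\phi|^2=o_P(n)$.

*Different clusters.* By (A.1),

$$\begin{aligned}V:=E_{\mathcal D}|\xi|^2&=\sum_{i\ne j}E_{\mathcal D}|d_{ij}|^2\\&\le\frac C{(nh)^2}\sum_{i\ne j}\sum_{k\in i,\,l\in j}g_i|X_k|^2|X_l|^2(\sigma^2+Z_l^{\rm T}\Sigma Z_l)\,1(|U_k-U_l|\le\tau h).\end{aligned}$$

Integrate first over observation $l$, which is independent of cluster $i$. By (3) and (4), each summand has expectation at most $Ch$. Thus $V=O_P(h^{-1})$.

Given $\mathcal D$, the terms $v_i^{\rm T}d_{ij}$ with $i\neq j$ are centered, and those belonging to different unordered pairs $\{i,j\}$ are uncorrelated. Therefore

$$E_{\mathcal D}(v^{\rm T}\xi)^2\le2\sum_{i\ne j}E_{\mathcal D}|v_i|^2\,E_{\mathcal D}|d_{ij}|^2\le Cg^*V=o_P(n).$$

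*The same cluster.* Let $T_{(k)}$ be the column of $T_i$ for observation $k\in i$. Substituting $T_{(k)}Z_k^{\rm T}=T_i\mathbf Z_i-\sum_{l\ne k}T_{(l)}Z_l^{\rm T}$ in the diagonal terms gives

$$T_iH^{ii}\mathbf Z_i=\sum_kH_{kk}\,T_i\mathbf Z_i+\sum_{k\ne l}(H_{kl}T_{(k)}-H_{kk}T_{(l)})Z_l^{\rm T},$$

with all indices in cluster $i$. The substitution removes the products $|X_k|^2|Z_k|$, which need not be square integrable. Since $\zeta_i=T_iH^{ii}\mathbf Z_i\mathbf e_i+T_iH^{ii}\boldsymbol\varepsilon_i$, (A.1) now yields

$$|\zeta_i|\le\frac{C}{nh}\,g_i^{1/2}W_i\omega_i,\qquad W_i=\sum_k|X_k|^2+\sum_{k\ne l}(|X_k||X_l|+|X_k|^2)|Z_l| .$$

Distinct observations have independent covariates, so $EW_i^2\le C$ by (1), and then $E(g_iW_i)\le C$. As $\omega_i$ is independent of $\mathcal D$,

$$|v^{\rm T}\zeta|\le\frac C{nh}\sum_ig_iW_i\omega_i^2=O_P(h^{-1}),\qquad|\zeta|^2\le\frac{Cg^*}{(nh)^2}\sum_iW_i^2\omega_i^2=g^*\,O_P\Big(\frac1{nh^2}\Big).$$

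Both are $o_P(n^{1/2})$. □

We return to the indexing of (1.1). For a fixed symmetric matrix $F$, the diagonal and off-diagonal parts of $\boldsymbol\varepsilon_i^{\rm T}F\boldsymbol\varepsilon_i$ are uncorrelated, which gives

$$\operatorname{var}(\boldsymbol\varepsilon_i^{\rm T}F\boldsymbol\varepsilon_i)=2\sigma^4\operatorname{tr}(F^2)+\kappa\sum_jF_{jj}^2. \tag{A.4}$$

PROOF OF THEOREM 2. By (2.1), Lemma A.2 applies to $T_i=Q_i$, and $Q_i\mathbf r_i=Q_i\boldsymbol\varepsilon_i$. Hence

$$\hat\sigma^2-\sigma^2-\theta^2h^4b=\frac1{n-qm}\sum_i(\boldsymbol\varepsilon_i^{\rm T}Q_i\boldsymbol\varepsilon_i-\sigma^2\operatorname{tr}Q_i)+o_P(n^{-1/2}). \tag{A.5}$$

The summands are independent and centered. By (A.4), their variances add up to $(n-qm)\{2\sigma^4+\kappa\gamma+o(1)\}$. Lindeberg's theorem completes the proof. □

PROOF OF THEOREM 1. Fix $x\in\mathbb R^{q(q+1)/2}$, and let $A$ be the symmetric matrix with $\bar A=R_q(R_q^{\rm T}R_q)^{-1}x$. Then $x^{\rm T}\operatorname{vech}(B)=\operatorname{tr}(AB)$ for every symmetric $B$. By the Cramér–Wold device, we must show that

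$$Y=\operatorname{tr}\big[A\{\hat\Sigma-\Sigma-\theta^2h^4(B_2-bB_1)\}\big]$$

satisfies $n^{1/2}Y\xrightarrow{D}N(0,c_2\bar A^{\rm T}\Delta\bar A)$.

By (2.1), Lemma A.2 applies to $T_i=z^{\rm T}L_i$ for each eigenvector $z$ of $A$. Weighting by the eigenvalues and adding, we obtain, with $\tilde{\mathbf e}_i=L_i\mathbf r_i=\mathbf e_i+L_i\boldsymbol\varepsilon_i$,

$$Y=\frac1m\sum_i\big[\tilde{\mathbf e}_i^{\rm T}A\tilde{\mathbf e}_i-\operatorname{tr}\{A(\Sigma+\sigma^2G_i)\}\big]-\operatorname{tr}(AB_1)(\hat\sigma^2-\sigma^2-\theta^2h^4b)+o_P(n^{-1/2}).$$

The expression (A.5) is $O_P(n^{-1/2})$. Moreover, $m/(n-qm)\to\lambda$, and $B_1\to\Gamma$ in probability by Chebyshev's inequality. Put $\alpha=\operatorname{tr}(A\Gamma)$ and $F_i=L_i^{\rm T}AL_i-\lambda\alpha Q_i$. Substituting (A.5) gives $Y=m^{-1}\sum_i\psi_i+o_P(n^{-1/2})$, where

$$\psi_i=\{\mathbf e_i^{\rm T}A\mathbf e_i-\operatorname{tr}(A\Sigma)\}+2\mathbf e_i^{\rm T}AL_i\boldsymbol\varepsilon_i+\{\boldsymbol\varepsilon_i^{\rm T}F_i\boldsymbol\varepsilon_i-\sigma^2\operatorname{tr}F_i\}.$$

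The $\psi_i$ are independent, their laws depend only on $n_i$, and they are square integrable by (1) and (7). Given $\mathcal D$, the three terms of $\psi_i$ are centered and uncorrelated, because $\mathbf e_i$ and $\boldsymbol\varepsilon_i$ are independent and centered. By (2.1) and (A.4),

$$\begin{aligned}\operatorname{var}\psi_i={}&\operatorname{var}(\mathbf e_1^{\rm T}A\mathbf e_1)+4\sigma^2E\operatorname{tr}(A\Sigma AG_i)+2\sigma^4\{E\operatorname{tr}(AG_iAG_i)+\lambda^2\alpha^2(n_i-q)\}\\&+\kappa\sum_jE(w_{ij}^{\rm T}Aw_{ij}-\lambda\alpha Q_{i,jj})^2 .\end{aligned}$$

Average over $i$, using $\alpha=\bar A^{\rm T}\bar\Gamma$, $(n-qm)/m\to1/\lambda$, and $\operatorname{tr}(ABAB')=\bar A^{\rm T}(B\otimes B')\bar A$ for symmetric $B,B'$. The four terms converge to the quadratic forms in $\bar A$ of the four terms of (3.1). Thus $m^{-1}\sum_i\operatorname{var}\psi_i\to\bar A^{\rm T}\Delta\bar A$. Lindeberg's theorem and $n/m\to c_2$ give the result. □
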